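\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\hat R}
\newcommand{\cL}{{\cal L}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\eop}{~\rule{2.5mm}{2.5mm}\medskip}

\begin{document}

\title{Characteristic Relations for Quantum Matrices\\
with an Arbitrary $R$-Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reflection equation algebra of an arbitrary strictly skew-invertible
$R$-matrix is studied. No Hecke or Birman--Murakami--Wenzl condition is
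imposed, and no values of the parameters are excluded. The $N\times N$
generating matrix is shown to satisfy a characteristic identity with central
coefficients, the leading one being non-nilpotent. In every irreducible
representation it satisfies an identity of order at most $N^2$, and the
exponent $2$ is optimal. A determinantal form of the Newton relations is
obtained for the quantum traces of its powers.
\end{abstract}

\section{Introduction}

Every solution $\R$ of the Yang--Baxter equation defines a reflection equation
algebra (REA), generated by the entries of an $N\times N$ matrix $L$
\cite{KS,Maj}. For the $GL_q(N)$ $R$-matrix, $L$ obeys an analogue of the
Cayley--Hamilton theorem. This was proved by Nazarov and Tarasov \cite{NT}, and
by Pyatov and Saponov \cite{PS}, who also found the quantum Newton relations.

The theorem has since been extended one family of $R$-matrices at a time. It is
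known for Hecke $R$-matrices of type $GL(m)$ \cite{GPS1,IOP} and $GL(m|n)$
\cite{GPS2}, and for Birman--Murakami--Wenzl $R$-matrices of symplectic and
orthogonal type \cite{OP1,OP2}; a recent account is given in Ref.~\cite{OP3}.
These proofs use explicit idempotents in a quotient of the braid group algebra,
and they restrict the parameter $q$. The orthosymplectic type is singled out as
open in Ref.~\cite{OP2}. For the standard $GL_q(N)$ matrix the restriction on
$q$ can be removed \cite{JW}. Characteristic identities are also known in
quantized enveloping algebras \cite{GZB}.

Here we drop all assumptions on the type of $\R$. We require only strict
skew-invertibility, the usual condition under which the quantum trace is
defined. We prove that $L$ always satisfies a polynomial identity whose
coefficients are built from quantum traces and whose leading coefficient is not
nilpotent. In each irreducible representation, of finite or infinite dimension,
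$L$ satisfies an identity of order at most $N^2$. The classical order $N$ is not
sufficient in general, and neither is $CN^{2-\varepsilon}$. The results cover the
orthosymplectic $R$-matrices, all roots of unity, and $R$-matrices unrelated to
any Lie algebra. Unlike the papers on particular families, we obtain no closed
formulas for the coefficients.

The role of the antisymmetrizer is taken by a counting argument. The REA may
have exponential growth. We show in Section~2 that its growth is subexponential
once the dimension of vector spaces is replaced by a suitable dimension
function. The characteristic relations are derived from this in Section~3.
Several ingredients are borrowed. Our dimension function is modelled on the
amenable dimension functions of fusion algebras \cite{HI}, and its
multiplicativity is proved by the extreme point argument of Vershik and Kerov.
The passage to the associated graded object in Lemma~2 follows
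\cite[Section~8.1]{CEO}, and the determinant argument in Section~3 goes back to
Vafa \cite{Vafa}. Growth conditions in braided categories were used for another
purpose in Ref.~\cite{EP}.

Two classical facts indicate the form our statements will take. The
Cayley--Hamilton identity $\triangle(A)=0$ follows, by comparing coefficients,
from a relation
\begin{equation}\label{adj}
(A-x{\bf 1})\,G(x)=\triangle(x)\,{\bf 1}
\end{equation}
with a matrix polynomial $G(x)$. This deduction remains valid over a
noncommutative ring if the coefficients of $\triangle$ are central. Further, the
Newton relations of order $N$ and higher form a linear recursion for the power
sums $s(i)=\Tr A^i$. On eliminating its coefficients one finds that all minors
of size $N+1$ of the Hankel matrix
\begin{equation}\label{hankel}
\|\,s(i+j)\,\|_{i,j\ge0}
\end{equation}
vanish.

\section{Modules and Growth of the Reflection Equation Algebra}

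Let $V$ be a complex vector space of dimension $N$, and let $\R$ be an invertible
operator on $V\ot V$ with $\R_1\R_2\R_1=\R_2\R_1\R_2$, where
$\R_i=\R_{i,i+1}$. Throughout the paper $\R$ is {\it strictly skew-invertible}.
This means that $\Tr_2\R_{12}\Psi_{23}=P_{13}$ for some $\Psi$, where $P$ is the
flip, and that the matrix $D_1=\Tr_2\Psi_{12}$ is invertible. The quantum trace
is $\Tr_RX=\Tr(DX)$. The REA $\cL=\bigoplus_k\cL_k$ is generated by the entries
of $L$, subject to
\begin{equation}\label{re}
L_1\R_1L_1\R_1=\R_1L_1\R_1L_1 .
\end{equation}
Matrices act on rows from the right; the sign $\circ$ denotes the usual
composition of maps. Let $E_n\subset\End_\C(V^{\ot n})$ be the algebra generated
by the $\R_i$. We use three standard facts.

\medskip
{\bf (A)} \cite{Hay,Sch} The space $V$ is a comodule over a coquasitriangular
Hopf algebra $H$, and the braiding $c$ of $H$-comodules satisfies $c_{V,V}=\R$.

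{\bf (B)} \cite{Maj,Og} The algebra $\cL$ is an $H$-comodule algebra with
$\cL_1=U:=V\ot V^*$ and $L_{ij}=v_i\ot v^j$, so that
$v_i\mapsto\sum_jL_{ij}\ot v_j$ is a comodule map. The partial trace $\Tr_R$
over the last space is composed of a coevaluation, a braiding and an evaluation.
Also $[\R_1,D_1D_2]=0$.

{\bf (C)} \cite{Maj,IOP,OP1} Put $L_{\bar1}=L_1$,
$L_{\overline{i+1}}=\R_iL_{\bar i}\R_i^{-1}$ and
$\Lambda_n=L_{\bar1}\cdots L_{\bar n}$. The entries of $\Lambda_n$ span $\cL_n$,
and the linear relations between them are exactly those given by
$[\R_i,\Lambda_n]=0$. The elements
$\ch(f)=\Tr_{R(1\dots n)}(\Lambda_nf)$, $f\in E_n$, satisfy
$\ch(f)\ch(f')=\ch(f\ot f')$.

\medskip
Replacing $H$ by $H\ot\C[t^{\pm1}]$, we assume that comodules are graded, with
$V$ in degree one. We consider only comodules whose composition factors occur in
tensor powers of $V\oplus V^*$. Left and right duals are isomorphic, and $X^*$
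denotes either. An {\it invariant} subspace is a subcomodule, and an invariant
element is one on which the coaction is trivial. The letters $X,Y$ denote
finite-dimensional comodules.

By a {\it module} we mean a comodule $M$ with a right $\cL$-action which is a
comodule map. The action is encoded in the operator
$L_M:m\ot v_i\mapsto\sum_jmL_{ij}\ot v_j$ on $M\ot V$. Define
\begin{equation}\label{tw}
L_{M\ot X}=(1\ot c_{V,X})\circ(L_M\ot1)\circ(1\ot c_{X,V}) .
\end{equation}
This rule is associative in $X$, and natural in $M$ and $X$. Relation (\ref{re})
says precisely that $L_M$ intertwines the structure (\ref{tw}) on $M\ot V$ with
itself. Then $L_{M\ot X}$, being a composition of intertwiners, has the same
property. Thus $M\ot X$ is a module, and $L_M$ is a module endomorphism of
$M\ot V$. The action map
\[
\rho_M=(1\ot{\rm ev})\circ(L_M\ot1):\ M\ot U\to M
\]
is therefore a module map as well. The next lemma is a form of the braided
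commutativity of the REA \cite{Maj,DM}.

\medskip
{\bf Lemma 1.} {\it Let $A$ be a quotient of $\cL$ by an invariant ideal. An
invariant subspace of $A\ot X$ is a submodule if and only if it is stable under
left multiplication by $A$. A comodule map between such submodules is a module
map if and only if it commutes with left multiplication. In particular,
invariant one-sided ideals of $A$ are two-sided. Invariant elements of $A$ are
central.}

{\bf Proof.} The maps
\[
\tau_X=(1\ot c^{-1}_{V^*,X})\circ(c_{X,V}\ot1):\ X\ot U\to U\ot X
\]
are natural isomorphisms, with
$\tau_{X\ot Y}=(\tau_X\ot1)\circ(1\ot\tau_Y)$ and $\tau_\C=1$. Formula
(\ref{tw}) means that $\rho_{M\ot X}=(\rho_M\ot1)\circ(1\ot\tau_X)$. By
iterating $\rho_\cL$ we see that the multiplication $\mu:\cL\ot\cL_k\to\cL$ is a
module map. Applying it to $(1\ot a)u$, where $u\in U$, we get
$au=\mu(\tau(a\ot u))$. Hence $\rho_{A\ot X}=(\mu\ot1)\circ\tau_{A\ot X}$. So the
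right and left actions of the generators differ by the natural isomorphism
$\tau$, and all the assertions follow.\eop

A {\it dimension function} assigns a positive number $d(X)$ to every $X\ne0$; it
is additive on exact sequences and multiplicative on tensor products. Put
\[
m_n=\dim\End_H(V^{\ot n})=\dim\Hom_H(\C,U^{\ot n}),\qquad
r_n=\dim(E_n/{\rm rad}\,E_n).
\]

{\bf Lemma 2.} {\it There is a dimension function $d$ for which
$\delta=d(U)=d(V)d(V^*)$ satisfies}
\begin{equation}\label{delta}
1\le\delta\le N^2,\qquad \lim m_n^{1/n}=\delta,\qquad
\limsup r_n^{1/n}=\delta .
\end{equation}

{\bf Proof.} Write $[X:Y]$ for composition multiplicities. Let $W=V\oplus V^*$
and $\kappa=\limsup\,[W^{\ot n}:\C]^{1/n}$. Let $\Omega_s$ be the set of
non-negative additive functions $h$ with $h(\C)=1$ and $h(W\ot X)\le s\,h(X)$ for
all $X$. If a simple comodule $X$ occurs in $W^{\ot k}$, so does $X^*$. Since
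$h(X^*\ot X)\ge1$, we have $s^{-k}\le h(X)\le s^k$. Thus $\Omega_s$ is compact
and convex. For $s>\kappa$ it contains a multiple of the function
$\sum_ns^{-n}[X\ot W^{\ot n}:\C]$. By compactness $\Omega_\kappa$ is not empty.

By the Schauder--Tychonoff theorem, the map $h\mapsto h(W\ot\,\cdot\,)/h(W)$ has
a fixed point in $\Omega_\kappa$. Hence for some $w\le\kappa$ the compact convex
set $\Omega'=\{h\in\Omega_\kappa:h(W\ot\,\cdot\,)=wh\}$ is not empty. Let $d$ be
an extreme point of it. We have
\[
w^kd=\sum_{Y\ {\rm simple}}[W^{\ot k}:Y]\;d(Y\ot\,\cdot\,),
\]
and each $d(Y\ot\,\cdot\,)/d(Y)$ lies in $\Omega'$ because
$Y\ot W\cong W\ot Y$. Extremality gives $d(Y\ot X)=d(Y)d(X)$. The grading shows
that $\C$ does not occur in odd powers of $W$, and that
$[W^{\ot2n}:\C]=\binom{2n}{n}[U^{\ot n}:\C]$. Therefore
\begin{equation}\label{mult}
\delta\le d(W)^2/4\le\kappa^2/4=\lim\,[U^{\ot n}:\C]^{1/n}\le N^2 .
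\end{equation}
Clearly $1\le r_n\le m_n\le\delta^n$, and $m_n$ is supermultiplicative.

For the lower bounds take any $Y$. Let $\gr Y$ be the sum of its composition
factors, and put $g=\dim\End_H(\gr Y)$. As a representation of the braid group
$B_n$, the space $Y^{\ot n}$ has the same composition factors as
$(\gr Y)^{\ot n}$. Conjugation by braids acts on the subspace
$\End_H(\gr Y)^{\ot n}$ of $\End_\C((\gr Y)^{\ot n})$ by permuting the factors.
The commutant of this permutation action has dimension at most $(n+1)^{g^2}$, so
the action has an irreducible summand of dimension at least $g^n/(n+1)^{g^2}$.
This summand occurs in $\pi\ot\pi'^*$ for two composition factors $\pi,\pi'$ of
the $B_n$-module $Y^{\ot n}$. The larger of them satisfies
\[
(\dim\pi)^2\ge g^n/(n+1)^{g^2}.
\]
For $Y=U^{\ot k}$ we have $g\ge[U^{\ot k}:\C]^2$ and
$(\dim\pi)^2\le\dim\End_H(Y^{\ot n})=m_{2kn}$. With (\ref{mult}) this gives
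$\lim m_n^{1/n}\ge\delta$. For $Y=V^{\ot k}$ we have $g\ge m_k$ and
$(\dim\pi)^2\le r_{kn}$. This gives $\limsup r_n^{1/n}\ge\delta$.\eop

The following estimate is the basis of everything in Section~3.

\medskip
{\bf Proposition 1.} {\it For this dimension function,
$\lim d(\cL_k)^{1/k}\le1$.}

{\bf Proof.} The sequence $d(\cL_k)$ is submultiplicative, so the limit $\gamma$
exists and $d(\cL_k)\ge\gamma^k$. Suppose that $\gamma>1$. In this proof modules
and maps are graded by the degree in $L$, ideals are graded and invariant, and
$M(e)_k=M_{k+e}$.

{\it Step 1: a rank function.} By Zorn's lemma there is an ideal $I$ maximal with
the property that $A=\cL/I$ has $d(A_k)\ge\gamma^k$ for all $k$. By
submultiplicativity, every proper quotient $A/J$ has growth rate less than
$\gamma$. Fix an ultrafilter along which $s\uparrow1/\gamma$. For a subquotient
$M$ of a finite sum of modules $A(e)\ot X$ put
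\[
\xi(M)=\lim\ \frac{\sum_kd(M_k)s^k}{\sum_kd(A_k)s^k}.
\]
This function is additive, and
\[
\xi(A)=1,\qquad\xi(M\ot X)=\xi(M)d(X),\qquad\xi(M(e))=\gamma^e\xi(M).
\]
The denominator tends to infinity. So $\xi$ vanishes on finite-dimensional
modules, and $\xi(J)=1$ for every ideal $J\ne0$. In particular, finitely many
nonzero ideals have a nonzero intersection. Also $J'J\ne0$ for nonzero ideals
$J,J'$. Otherwise, for a nonzero homogeneous $X\subset J'$, the ideal $XA$ would
be a shifted quotient of the graded comodule $X\ot A/J$, and would have rank zero.

{\it Step 2: linear algebra over $A$.} We claim the following.
\begin{itemize}
\item[(i)] A subquotient $G$ of $A^m$ contains a copy of $J^{\oplus q}$, where
$q=\xi(G)$ and $J$ is a nonzero finitely generated ideal.
\item[(ii)] If $J\ne0$ and $J^{\oplus q}$ embeds in $A(e)\ot X$, then
$q\gamma^e\le d(X^*)$.
\end{itemize}
First let $G\subset A^m$. Choose a minimal set $C$ of coordinates for which the
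projection $G\to A^C$ is injective. By minimality the image meets every
coordinate axis. Hence it contains $J_0^{\oplus C}$ for some nonzero finitely
generated ideal $J_0$. This proves (i) for $G$, with $q=|C|$. Let
$\lambda_t:J_0\to G$ be the lift of the $t$-th axis. For $g\in G$ and $b\in J_0$,
comparison of the projections gives
\begin{equation}\label{lin}
bg=\sum_{t\in C}\lambda_t(bg_t)=\sum_{t\in C}\lambda_t(b)\,g_t .
\end{equation}
If $G\subset A^m/G'$, choose a maximal set $C'$ with $A^{C'}\cap G'=0$. Every
other axis meets $A^{C'}+G'$, so $A^m/(A^{C'}+G')$ has rank zero. We may thus
replace $G$ by its intersection with the image of $A^{C'}$, and (i) follows.

For (ii), let $\varphi_1,\dots,\varphi_q:J\to A(e)\ot X$ be the components of
the embedding. Contraction with $X^*$ gives a map $J\ot X^*\to A(e)^q$. Apply the
preceding construction to its image $G$. If $|C|=q$, then
$q\gamma^e=\xi(G)\le d(X^*)$. Otherwise take a coordinate $p\notin C$. By
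(\ref{lin}) and Lemma~1,
\[
\varphi_p(ba)=\sum_{t\in C}\varphi_t\bigl(\lambda_t(b)_p\,a\bigr),
\qquad b\in J_0,\ a\in J .
\]
Injectivity forces $J_0J=0$, which is impossible.

{\it Step 3: counting invariants.} Fix $k$ with $\Gamma=\gamma^k\ge2$. Put
$Y=U^{\ot k}$ and $\theta=d(Y)=d(Y^*)=\delta^k$; note that $\theta\ge\Gamma$. Let
$KM$ be the kernel of the action map $M\ot Y\to M(k)$. If $M$ is finitely
generated, this map is onto in high degrees, and so
$\xi(KM)=(\theta-\Gamma)\xi(M)$. In general, a finitely generated submodule of
$KM$ lies in $KM'$ for a finitely generated $M'\subset M$. By induction, finitely
generated submodules of $K^iA$ have rank at most $(\theta-\Gamma)^i$.

The module $M\ot Y^{\ot n}$ contains $KM\ot Y^{\ot(n-1)}$, and the quotient
embeds in $M(k)\ot Y^{\ot(n-1)}$. By induction $A\ot Y^{\ot n}$ has a filtration
with $2^n$ factors, of which $\binom ni$ embed in $K^iA(kj)$, where $j=n-i$.
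Intersect this filtration with the submodule $A^m$, $m=m_{kn}$, given by the
invariant elements of $Y^{\ot n}$. Let $G\subset K^iA(kj)$ be one of the resulting
factors. By (i) and the preceding paragraph,
$\xi(G)\le\Gamma^j(\theta-\Gamma)^i$. Since $K^iA(kj)\subset A(kj)\ot Y^{\ot i}$,
assertions (i) and (ii) also give $\xi(G)\le\Gamma^{-j}\theta^i$. We take the
geometric mean of these bounds and sum over the factors:
\[
m_{kn}\le\Bigl(1+\sqrt{\theta(\theta-\Gamma)}\Bigr)^n .
\]
Now (\ref{delta}) yields $(\theta-1)^2\le\theta(\theta-\Gamma)$, that is,
$1\le(2-\Gamma)\theta$. This contradicts $\Gamma\ge2$.\eop

\section{Trace Relations and Characteristic Identities}

Let $\cZ\subset\cL$ be the subalgebra generated by the traces
$\Tr_{R(1\dots n)}b$, where $n\ge1$ and $b$ is a word in $L_1$ and the
$\R_i^{\pm1}$. By (B) its elements are invariant, and by Lemma~1 they are
central. It contains the power sums $s(i)=\Tr_RL^i$ and the elements $\ch(f)$.

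We shall use Proposition~1 in the following form. Let $M\ne0$ be a module
generated by a finite-dimensional subcomodule $M_0$, and put
$M_k=M_0\cL_{\le k}$. Then $d(M_k)$ is non-decreasing and subexponential, so that
\begin{equation}\label{folner}
\liminf_{k\to\infty}\ d(M_{k+e})/d(M_k)=1\qquad\mbox{for every }e\ge0 .
\end{equation}

{\bf Lemma 3.} {\it Let $B\ne0$ be a quotient of $\cL$ by an invariant ideal. If
$q>\delta$, any $q$ powers of $L$ satisfy a relation $\sum_ab_aL^{i_a}=0$ with
$b_a\in B$ not all zero. The vectors $(b_a)$ satisfying this equation form a
submodule of $B^q$.}

{\bf Proof.} The map $(b_a)\mapsto\sum_ab_aL^{i_a}$ is a left-linear comodule map
$B^q\to B\ot V\ot V^*$. Its kernel is a submodule by Lemma~1. If the map were
injective, we would have $q\,d(B_{\le k})\le\delta\,d(B_{\le k+e})$ for all $k$,
where $e=\max i_a$. This contradicts (\ref{folner}).\eop

{\bf Proposition 2.} {\it Every minor of size $N^2+1$ of the matrix
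{\rm(\ref{hankel})}, with $s(i)=\Tr_RL^i$, is nilpotent.}

{\bf Proof.} Suppose that $z=\det\|s(i_a+j_b)\|$ is not nilpotent. Choose an
invariant ideal $I$ maximal among those containing no power of $z$, and apply
Lemma~3 to $B=\cL/I$. We multiply a relation $\sum_ab_aL^{i_a}=0$ by the
matrices $L^{j_b}$ and take traces. Cramer's rule then gives $b_az=0$. For some
$a$ the coefficients $b_a$ of all such relations form a nonzero invariant ideal
of $B$. This ideal contains a power of $z$, so $z$ is nilpotent in $B$, contrary
to the choice of $I$.\eop

Let us add two remarks.

{\bf 1.} After any homomorphism of $\cZ$ to a field, the power sums obey a linear
recursion of order at most $N^2$. Their generating function is thus rational.

{\bf 2.} Here, and in part (b) below, $N^2$ may be replaced by the integer part
of $\delta$.

\medskip
We now come to the Cayley--Hamilton theorem. Recall that the extended centroid
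of a prime algebra is the field formed by the bimodule maps from its nonzero
ideals to the algebra, two maps being identified if they agree on a nonzero
ideal.

\medskip
{\bf Theorem.} {\it Let $\R$ be any strictly skew-invertible $R$-matrix.

{\rm(a)} There are elements $\sigma(0),\dots,\sigma(n)$ of $\cZ$, with
$\sigma(0)$ not nilpotent, such that in $\cL$
\begin{equation}\label{CH}
\sum_{i=0}^n\sigma(i)\,L^{n-i}=0 .
\end{equation}

{\rm(b)} In every prime quotient of $\cL$, the matrix $L$ is annihilated by a
monic polynomial of degree at most $N^2$ over the extended centroid. In every
irreducible representation of $\cL$, it is annihilated by a monic complex
polynomial of degree at most $N^2$.

{\rm(c)} As a bound valid for all $\R$, the number $N^2$ in {\rm(b)} cannot be
replaced by $CN^{2-\varepsilon}$ with constants $C,\varepsilon>0$.}

\medskip
{\bf Proof of (a).} We shall show that a relation of the form (\ref{adj}) exists.

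{\it Step 1: reduction to simple modules.} By (B) and (C) there is a linear
functional on $\cL_n$ which sends $\Lambda_n$ to $(D^{-1})^{\ot n}$. It sends
$\ch(f)$ to $\Tr f$. Hence the elements $\ch(e)$, where $e$ runs over the nonzero
idempotents of all the $E_n$, form a multiplicative set not containing zero.
Choose a minimal prime ${\mathfrak p}$ of $\cZ$ disjoint from this set. Let $\K_0$
be the field of fractions of $\cZ/{\mathfrak p}$. Let $\F$ be an algebraic
closure of $\K_0(x)$, and let $\K$ be the algebraic closure of $\K_0$ in $\F$.
Thus $x\notin\K$.

Suppose that $L-x{\bf 1}$ has a right inverse over $B=\cL\ot_\cZ\F$. Apply a
$\K_0(x)$-linear projection $\F\to\K_0(x)$ and clear denominators. We obtain
(\ref{adj}) over $\cL\ot_\cZ\K_0$, with a monic $\triangle\in\K_0[x]$. So
$\triangle(L)=0$ in that algebra. Lift $\triangle$ to a monic polynomial over
$\cZ_{\mathfrak p}$. Since ${\mathfrak p}$ is minimal, the entries of
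$\triangle(L)$ lie in an ideal of $\cL_{\mathfrak p}$ generated by finitely many
central nilpotents. A power of $\triangle(L)$ therefore vanishes. Clearing
denominators gives (\ref{CH}) with $\sigma(0)\notin{\mathfrak p}$.

Suppose, on the contrary, that there is no right inverse. We extend scalars to
$\F$; this changes neither the list of simple comodules nor $d$. The cokernel of
$L-x{\bf 1}$ on the module of columns $V^*\ot B$ is nonzero and finitely
generated. So it has a simple quotient module $M$. The images of the basic
columns form a nonzero row annihilated by $L-x{\bf 1}$. Thus {\it $x$ is an
eigenvalue of $L_M$}, while $\cZ$ acts on $M$ through $\K_0$. We shall derive a
contradiction.

{\it Step 2: two estimates.} The module $M$ has countable dimension over the
uncountable algebraically closed field $\F$, so $\End M=\F$. Filter $M$ as in
(\ref{folner}). For a submodule $T\subset M\ot X$ put
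$T^{(k)}=T\cap(M_k\ot X)$. Then
\begin{equation}\label{hom}
d(T^{(k)})\le\alpha\,d(M_k)\ \mbox{ for all }k\quad\Longrightarrow\quad
\dim\Hom(M\ot Y,T)\le\alpha\,d(Y^*).
\end{equation}
Indeed, $q$ independent maps give an embedding $M^q\to T\ot Y^*$. It raises the
filtration by at most some $e$, so $q\,d(M_k)\le\alpha\,d(Y^*)d(M_{k+e})$, and
(\ref{folner}) applies. In particular, all the algebras $\End(M\ot X)$ are
finite-dimensional.

Let $W$ be $V$ or $V^*$. We call an inclusion of submodules $T'\subset T\ot W$
{\it thin} if no nonzero submodule $y\subset T$ satisfies $y\ot W\subset T'$. In
that case the coevaluation map $T\to((T\ot W)/T')\ot W^*$ is injective. It embeds
$T^{(k)}$ in $((T^{(k)}\ot W)/T'^{(k)})\ot W^*$, whence
\begin{equation}\label{thin}
d(T'^{(k)})\le(1-1/\delta)\,d(W)\,d(T^{(k)}) .
\end{equation}

Consider a {\it tower} of submodules $T_0=M$, $T_{n+1}\subset T_n\ot V$. We call
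it {\it large} if each $T_n$, $n\geq1$, contains the image of some
$a_n\in\End(M\ot V^{\ot n})$ such that $ea_n\ne0$ for all nonzero idempotents
$e\in E_n\ot\F$. Then the left annihilator of $a_n$ in $E_n\ot\F$ lies in the
radical, so $\dim\Hom(M\ot V^{\ot n},T_n)\ge r_n$. If all steps of the tower were
thin, (\ref{hom}) and (\ref{thin}) would give $r_n\le(\delta-1)^n$, contrary to
(\ref{delta}). Thus {\it a large tower has a step which is not thin}.

Let $\tr:\End(M\ot V^{\ot n})\to\End M=\F$ be the partial quantum trace. Its
values on words in $L_1$ and $\R_i^{\pm1}$ lie in $\K$. Every idempotent of
$E_n\ot\F$ is conjugate to one in $E_n$, and $\ch(ff')=\ch(f'f)$ by (B) and (C).
By the choice of ${\mathfrak p}$,
\begin{equation}\label{vis}
\tr(\Lambda_ne)\ne0\qquad\mbox{for every nonzero idempotent }e\in E_n\ot\F .
\end{equation}

{\it Step 3: towers stable under braids.} Given a proper submodule
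$S\subset M\ot V$, put
\[
P_0(S)=M,\qquad P_n(S)=\bigcap_{\beta\in B_n}(S\ot V^{\ot(n-1)})\beta .
\]
We claim that {\it every step of this tower is thin}. Let $X=V^{\ot n}$, and let
$p:M\ot V\to Q$ be the quotient by $S$. If $y\ot V\subset P_{n+1}(S)$, then
$(p\ot1)\circ(1\ot c_{X,V})$ kills $y\ot V$. So its adjoint
$M\ot X\to Q\ot X\ot V^*$ kills $y$. By naturality of the braiding, this adjoint
equals $(1\ot c^{-1}_{X,V^*})\circ(p'\ot1)$, where $p':M\to Q\ot V^*$ is adjoint
to $p$. The map $p'$ is nonzero, hence injective. Thus $y=0$.

The image of $\Lambda_n$ is stable under braids and lies in a braid translate of
$\im L_1$. So it lies in $P_n(\im L_M)$, and this tower is large by (\ref{vis}).
It follows that $\im L_M=M\ot V$. Being algebraic, $L_M$ is invertible. By
(\ref{tw}), so are all the $L_{M\ot X}$.

{\it Step 4: tame modules.} We need an elementary observation. Let $\ell$ and $\R$
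be invertible operators generating a finite-dimensional $\F$-algebra. Assume that
the spectrum of $\R$ lies in $\C$, and that $\ell$ commutes with
$\ell'=\R\ell\R$. Then
\begin{equation}\label{vafa}
{\rm spec}\,\ell\subset\K\quad\Longleftrightarrow\quad
{\rm spec}\,\ell'\subset\K .
\end{equation}
Indeed, $\ell\ell'$ commutes with $\ell$ and $\R$. We may therefore work in a
space of finite dimension $j$ on which $\ell\ell'$ has a single eigenvalue $\nu$.
There $\det\ell'=(\det\R)^2\det\ell$ and $\nu^j=\det\ell\,\det\ell'$. If either
spectrum lies in $\K$, then $\nu\in\K$, and so does the other spectrum.

Call a subquotient $y$ of a module $M\ot X$ {\it tame} if
${\rm spec}\,L_y\subset\K$. Submodules, quotients and sums of tame modules are
tame. By (\ref{tw}) and (\ref{vafa}), if $y$ is tame then so is $y\ot V$.

Consider the commuting operators $\ell_1=L_1$, $\ell_{i+1}=\R_i\ell_i\R_i$ on
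$M\ot V^{\ot n}$. Note that $\ell_i$ is $L_{M\ot V^{\ot(i-1)}}$, acting trivially
on the remaining factors. Let $\pi_i$ be the spectral projector of $\ell_i$ for
the eigenvalues in $\K$, and put $\Pi_n=\pi_1\cdots\pi_n$.

For a word $b$, the rational function $\tr(b\,(z-\ell_i)^{-1})$ has an expansion
in $z^{-1}$ with coefficients in $\K$. So it belongs to $\K(z)$, and its residues
outside $\K$ vanish. This means that $\tr(b\pi_i)=\tr(b)$. By linearity the same
holds for all $\F$-combinations of words. Hence
$\tr(\Lambda_ne\Pi_n)=\tr(\Lambda_ne)$, and the tower $\im\Pi_n$ is large by
(\ref{vis}). A step of it which is not thin provides {\it a nonzero tame
submodule $y_0\subset M\ot V^{\ot a}$} for some $a$.

{\it Step 5: passage to the dual space.} Fix $n\ge1$. For $0\le j\le n$, let $T_j$
be the largest tame submodule of $M\ot V^{\ot(a+n)}\ot V^{*\ot j}$. The image of
$T_{j+1}\ot V$ under contraction of the last two factors is tame. Hence
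$T_{j+1}\subset T_j\ot V^*$. Moreover, $T_n$ contains the product of $y_0$ with
the $m_n$-dimensional space of invariant elements of
$V^{\ot n}\ot V^{*\ot n}$. If all these inclusions were thin, (\ref{thin}) would
give
\[
m_n\,d(y_0^{(k)})\le(\delta-1)^n\,d(V)^a\,d(M_k).
\]
Fix $k$ with $y_0^{(k)}\ne0$. By (\ref{delta}) the inequality fails for large $n$.
So for some $n$ and $j$ there is a nonzero $y\subset T_j$ with $y\ot V^*$ tame.

Let $y'\ne0$ be the image of $y\ot V^{\ot j}$ in $M\ot V^{\ot(a+n)}$ under
contraction. Then $y'\ot V^*$ is a quotient of
$y\ot V^{\ot j}\ot V^*\cong y\ot V^*\ot V^{\ot j}$, and so it is tame.

{\it Step 6: the contradiction.} For $n\ge1$, let $Q_n$ be the largest submodule
of $M\ot V^{\ot n}$ such that $Q_n\ot V^*$ is tame. It is stable under all
endomorphisms, and $Q_n\ot V\subset Q_{n+1}$. By Step~5, some $Q_n$ is nonzero.

We have $Q_n\subset y\ot V$, where $y$ is the image of $Q_n\ot V^*$ under
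contraction. Since $y$ is tame, the spectrum of $\ell_n$ on $Q_n$ lies in $\K$. By
(\ref{vafa}), the same holds for $\ell_{n-1},\dots,\ell_1$. Let
$S=\im\pi_1\subset M\ot V$. This submodule is proper, since $x$ is an eigenvalue
of $L_M$. We have shown that $Q_n\subset S\ot V^{\ot(n-1)}$, and hence
$Q_n\subset P_n(S)$ for all $n$. But then $Q_n\ot V\subset P_{n+1}(S)$, which
contradicts Step~3 when $Q_n\ne0$.\eop

{\bf Proof of (b).} Let ${\mathfrak P}$ be a prime ideal of $\cL$, let $I$ be the
largest invariant ideal contained in it, and put $B=\cL/I$. Let $n$ be the least
degree of a nonzero relation $\sum_{i\le n}b_iL^i=0$ over $B$. By Lemma~3,
$n\le\delta\le N^2$. The coefficients $b_n$ of the relations of degree at most $n$
form a nonzero invariant ideal $J$. By minimality $b_n$ determines the other
coefficients, say $b_i=\lambda_i(b_n)$. The $\lambda_i:J\to B$ are left-linear
comodule maps, and so they are bimodule maps by Lemma~1.

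By the choice of $I$, the image of $J$ in $\cL/{\mathfrak P}$ is nonzero. If
$b\in J$ vanishes there, so does $\lambda_i(b)J=b\lambda_i(J)$, and by primeness so
does $\lambda_i(b)$. Thus the $\lambda_i$ define elements of the extended centroid
of $\cL/{\mathfrak P}$, with $\lambda_n=1$ and $\sum_i\lambda_iL^i=0$.

Now let ${\mathfrak P}$ be the annihilator of an irreducible representation $F$.
We write the action on the right, the other case being symmetric. Then $FJ=F$,
and no nonzero vector is killed by $J$. As $\lambda_i(b)b'=b\lambda_i(b')$, the
rule $vb\mapsto v\lambda_i(b)$ defines an endomorphism of $F$. It is a complex
number, because $F$ has countable dimension. These numbers are the required
coefficients.\eop

{\bf Proof of (c).} Fix an even $k\ge2$. Let $V$ and $X$ be spanned by the
$k$-cycles and by the $n$-cycles of the symmetric group $S_n$, respectively. They
are Yetter--Drinfeld modules, with braiding $g\ot h\mapsto ghg^{-1}\ot g$. Hence
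$\R=c_{V,V}$ is strictly skew-invertible, and $N\le n^k$. Apply (\ref{tw}) to the
one-dimensional module $L={\bf 1}$. This gives a representation of $\cL$ on $X$,
in which $L_X$ conjugates both factors of $g\ot h$ by $z=gh$. Explicitly,
\[
g\cdot L_{h,h'}=\delta_{h',\,ghg^{-1}}\;h'gh'^{-1}.
\]
The sum over $h$ is conjugation by $h'$. So the image of $\cL$ contains these
conjugations and the projectors onto the sets $\{g:ghg^{-1}=h'\}$. The $k$-cycles
generate $S_n$. For $n\ge3$ the conjugations are therefore transitive on the basis
of $X$, and the projectors separate its elements. Thus $X$ is irreducible.

Suppose that $n=a_1+\dots+a_k$ with distinct primes $a_i$. Take $z$ of this cycle
type, and a $k$-cycle $h$ meeting each cycle of $z$ once. Then $g=zh^{-1}$ is an
$n$-cycle. A power of $z$ commuting with $g$ is a power of $g$. All its cycles
then have equal length, so it is the identity. The orbit of $g\ot h$ under $L_X$
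thus has length $a_1\cdots a_k$, and all primitive roots of unity of this order are
eigenvalues of $L_X$.

There are at least ${\rm const}\cdot m/\log m$ primes in $(m,2m]$. By the
pigeonhole principle, for large $m$ some $n\le2km$ is the sum of at least
$c_km^{k-1}/\log^km$ different $k$-element sets of them, where $c_k>0$. Each set
contributes $\prod_i(a_i-1)\ge m^k$ eigenvalues, and different sets contribute
different ones. So $L_X$ has at least $c_km^{2k-1}/\log^km$ distinct eigenvalues,
while $N\le(2km)^k$. It remains to take $k>1/\varepsilon$ and let
$m\to\infty$.\eop

We close with some comments on the scope of the theorem.

{\bf 1.} Skew-invertibility cannot simply be omitted. For $\R={\bf 1}$ and $N\ge2$
the algebra $\cL$ is free, and $L$ satisfies no nonzero identity with central
coefficients.

{\bf 2.} The identity (\ref{CH}) cannot always be made monic. For the graded flip
of type $(1|1)$, all elements of $\cZ$ of positive degree vanish at
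$L=t{\bf 1}$, whatever the number $t$. A nontrivial leading coefficient is
likewise present in the $GL(m|n)$ identities of Ref.~\cite{GPS2}.

{\bf 3.} The coefficients in (b) satisfy the Newton relations
$\sum_i\lambda_i\,s(i+j)=0$, $j\ge0$. Whenever
$\det\|s(i+j)\|_{0\le i,j<n}$ is nonzero in the prime quotient, these relations
express the $\lambda_i$ as ratios of Hankel minors.

{\bf 4.} Our proof of (a) gives no bound for the order of the universal identity
(\ref{CH}). We do not know whether this order, like that in (b), can always be
taken at most $N^2$.

\begin{thebibliography}{99}
\bibitem{KS} P.~Kulish, E.~Sklyanin, J. Phys. A {\bf 25} (1992) 5963.
\bibitem{Maj} S.~Majid, {\it Foundations of Quantum Group Theory}, Cambridge
University Press, 1995.
\bibitem{NT} M.~Nazarov, V.~Tarasov, Publ. RIMS {\bf 30} (1994) 459.
\bibitem{PS} P.~Pyatov, P.~Saponov, {\it Characteristic relations for quantum
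matrices}, J. Phys. A {\bf 28} (1995) 4415.
\bibitem{GPS1} D.~Gurevich, P.~Pyatov, P.~Saponov, Lett. Math. Phys. {\bf 41}
(1997) 255; arXiv:q-alg/9605048.
\bibitem{IOP} A.~Isaev, O.~Ogievetsky, P.~Pyatov, {\it On quantum matrix algebras
satisfying the Cayley--Hamilton--Newton identities}, arXiv:math/9809170.
\bibitem{GPS2} D.~Gurevich, P.~Pyatov, P.~Saponov, {\it Cayley--Hamilton theorem
for quantum matrix algebras of $GL(m|n)$ type}, arXiv:math/0412192.
\bibitem{OP1} O.~Ogievetsky, P.~Pyatov, {\it Orthogonal and symplectic quantum
matrix algebras and Cayley--Hamilton theorem for them}, arXiv:math/0511618.
\bibitem{OP2} O.~Ogievetsky, P.~Pyatov, {\it Cayley--Hamilton theorem for
orthogonal quantum matrix algebras}, arXiv:2511.12282.
\bibitem{OP3} O.~Ogievetsky, P.~Pyatov, {\it Characteristic identities for
orthogonal quantum matrices: examples}, arXiv:2610.37813.
\bibitem{JW} D.~Jordan, N.~White, {\it The center of the reflection equation
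algebra via quantum minors}, J. Algebra {\bf 542} (2020) 308.
\bibitem{GZB} M.~Gould, R.~Zhang, A.~Bracken, J. Math. Phys. {\bf 32} (1991) 2298.
\bibitem{HI} F.~Hiai, M.~Izumi, Internat. J. Math. {\bf 9} (1998) 669.
\bibitem{CEO} K.~Coulembier, P.~Etingof, V.~Ostrik, {\it Incompressible tensor
categories}, arXiv:2306.09745.
\bibitem{Vafa} C.~Vafa, Phys. Lett. B {\bf 206} (1988) 421.
\bibitem{EP} P.~Etingof, D.~Penneys, {\it Rigidity of non-negligible objects of
moderate growth in semisimple braided categories}, arXiv preprint, 2024.
\bibitem{Hay} T.~Hayashi, {\it Quantum groups and quantum determinants},
J. Algebra {\bf 152} (1992) 146.
\bibitem{Sch} P.~Schauenburg, {\it On Coquasitriangular Hopf Algebras and the
Quantum Yang--Baxter Equation}, Algebra Berichte {\bf 67}, 1992.
\bibitem{Og} O.~Ogievetsky, {\it Uses of quantum spaces}, Contemp. Math.
{\bf 294} (2002) 161.
\bibitem{DM} J.~Donin, A.~Mudrov, {\it Reflection equation, twist, and equivariant
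quantization}, Israel J. Math. {\bf 136} (2003) 11.
\end{thebibliography}

\end{document}
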